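\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\OO{\mathbb{O}}
\newcommand\KK{\mathbb{K}}
\newcommand\VV{\mathbb{V}}
\newcommand\WW{\mathbb{W}}
\newcommand\g{\mathfrak{g}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Par{\mathit{Par}}
\newcommand\Co{\mathsf{C}}
\newcommand\hD{\widehat{\Delta}}
\newcommand\hN{\widehat{\nabla}}
\newcommand\hL{\widehat{L}}
\newcommand\hT{\widehat{T}}
\newcommand\eps{\varepsilon}
\newcommand\REP{\underline{\operatorname{Rep}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
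\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cherednik algebras over the partition category]{The irreducible characters of rational Cherednik algebras over the partition category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof defined representations of the rational Cherednik algebra of the symmetric group $S_t$ for a complex number $t$. They are modules over the partition category with some extra structure. We determine the characters of all irreducible lowest weight modules, for every value of the rank $t$ and of the deformation parameter. They are given by stable Kazhdan-Lusztig polynomials attached to affine Lie algebras of type $A$. The proof compares two Jantzen sum formulae across an interpolation of the conformal coinvariants functor.
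\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix $t\in\C$ and let $\Par_t$ be the partition category, the diagrammatic model for tensor powers of the permutation representation $U$ of a symmetric group ``on $t$ letters''. Adjoining sums and summands produces Deligne's category $\REP(S_t)$ from \cite{Del}. Brundan and Vargas \cite{BV}, following Sam and Snowden \cite{SS}, studied modules over $\Par_t$ as a highest weight category, with standard modules $\Delta(\lambda)$ indexed by all partitions. Using Jucys-Murphy elements, they recovered the theorem of Comes and Ostrik \cite{CO} that the structure of this category is controlled by the sequences
\[
(t-|\lambda|,\ \lambda_1-1,\ \lambda_2-2,\ \dots)
\]
and their rearrangements.

A principal reason for studying $\REP(S_t)$ is that algebras built from symmetric groups can then be given a complex rank too. This is Etingof's program \cite{Et}, and one of its main examples is the {\em rational Cherednik algebra}. It depends on a second parameter $c\in\C$. For each partition $\lambda$ there is a graded Verma module $M(\lambda)=S(U)\otimes\Delta(\lambda)$ with an irreducible quotient $L_c(\lambda)$. The basic problem is to find the character of $L_c(\lambda)$.

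For an ordinary symmetric group, the corresponding problem was solved in work of Vasserot, Suzuki and Rouquier \cite{Va,Su1,Ro}; see also \cite{RSVV,Lo}. In complex rank, Entova-Aizenbud \cite{EA1} showed that Verma modules become reducible along certain lines in the $(1/c,t)$-plane, and she computed the characters for sufficiently generic parameters. Such results can be obtained by specializing $t$ to large integers. This method does not determine what happens at a point where several of the lines meet, and new phenomena do occur there: she found Verma modules of infinite length. As far as we know, no general character formula was available at these points.

In this article, we solve the problem for all $c$ and $t$. We work with modules over the partition category as in \cite{BV}, so that the non-semisimple ranks $t\in\N$ are included. The case $c=0$ is trivial and will be excluded. Let
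\begin{equation}\label{omega}
\omega_\lambda:=\sum_{(i,j)\in\lambda}(j-i)+\binom{|\lambda|}{2}-t|\lambda|.
\end{equation}
Consider the affine Lie algebra $\widehat{\gl}_{N+1}$ at level $-1/c-(N+1)$. Let $\hD(\lambda)$ be its parabolic Verma module, with respect to the Levi subalgebra $\gl_1\oplus\gl_N$, of highest weight $(t-|\lambda|,\lambda_1,\dots,\lambda_N)$. Let $\hL(\lambda)$ be its irreducible quotient.

\vspace{2mm}
\noindent
{\bf Theorem.}
{\em Let $c,t\in\C$ with $c\neq0$. For partitions $\lambda$ and $\mu$, the coefficient $b_{\lambda,\mu}$ of $\hD(\mu)$ in the character of $\hL(\lambda)$ is independent of $N$ for $N\gg0$, and
\[
\ch L_c(\lambda)=\sum_\mu b_{\lambda,\mu}\,q^{c(\omega_\lambda-\omega_\mu)}\ch M(\mu).
\]
Moreover, $[M(\lambda):L_c(\mu)]=[\hD(\lambda):\hL(\mu)]$ for $N\gg0$.}
\vspace{2mm}

This is Theorem~\ref{MAIN} below. By a theorem of Kashiwara and Tanisaki \cite{KT}, the numbers $b_{\lambda,\mu}$ are explicit signed sums of values of Kazhdan-Lusztig polynomials; see Corollary~\ref{KL}. The answer has an unexpected consequence. For rational $c$, either the $b_{\lambda,\mu}$ are those of ordinary symmetric groups, or they coincide with the ones for an {\em integer} rank, which may be negative (Corollary~\ref{reduction}). In this way the non-semisimple blocks described in \cite{CO,BV} enter into character formulae in fractional rank. Example~\ref{example} gives a closed formula for $c=3/2$ and $t=8/3$.

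The link with the affine Lie algebra is the {\em conformal coinvariants functor}. In integer rank, this is due to Arakawa, Suzuki and Tsuchiya \cite{AST} and Suzuki \cite{Su2}, and it was developed by Varagnolo and Vasserot \cite{VV}. We interpolate it in \S\ref{sec4}. Its degree zero part is a version of the Schur-Weyl duality in complex rank of Etingof and Entova-Aizenbud \cite{Et,EA2}. The functor is right exact and preserves Verma modules. The difficulty is to show that it preserves irreducibles.

The approach of \cite{Ro,VV,RSVV,Lo} to such comparisons goes through the Knizhnik-Zamolodchikov functor. That involves inverting the discriminant $\prod_{i<j}(x_i-x_j)$, which has no meaning in complex rank. We replace it by a count of lengths. After deforming the parameters over $\C[\![\pi]\!]$, the map from a Verma module to its dual has a torsion cokernel, $T$ for the Cherednik algebra and $\hT$ for the affine Lie algebra. We compute their characters by the degree argument of Jantzen and Kac-Kazhdan \cite{Ja,KK}, and find that they match for large $N$. We also show, by a direct construction, that the coinvariants of $\hT$ surject onto $T$ (Theorem~\ref{key}). By induction, these two facts force the functor to be exact on subquotients of $\hT$, and the theorem follows. The argument does not use the character formula for ordinary symmetric groups, which comes out as a special case (Remark~\ref{classical}).

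\section{Modules over the partition category}\label{sec2}

We begin by fixing conventions and recalling how maps are interpolated. Then we prove the form of Schur-Weyl duality that will be needed. Most of this section is known in some form.

\subsection{Standard modules}\label{standard}
It is convenient to use $\kappa:=1/c$ in place of $c$. All constructions are made over the polynomial ring $\C[\kappa,t]$, and then over any commutative $\C[\kappa,t]$-algebra $R$. Given the values $\kappa_0\in\C^\times$ and $t_0\in\C$ of interest, the main choices are $R=\C$ with $(\kappa,t)=(\kappa_0,t_0)$, the discrete valuation ring
\begin{equation}\label{curve}
\OO:=\C[\![\pi]\!]\quad\text{with}\quad \kappa=\kappa_0+\sqrt2\,\pi,\quad t=t_0+\pi,
\end{equation}
and its fraction field $\KK$. The ring is shown as a subscript when necessary.

Let $\Par$ be the partition category over $R$, with generating object $U$ and additive Karoubi envelope $\Kar(\Par)$. A {\em $\Par$-module} is a contravariant $R$-linear functor from $\Par$ to $R$-modules. Reflection of diagrams identifies these with the left modules of \cite{BV}. It also gives a duality $X\mapsto X^\vee$ on modules whose values are free of finite rank. We view objects of $\Kar(\Par)$ as projective modules via the Yoneda embedding. For $P\in\Kar(\Par)$ and a module $X$, the module $P\otimes X$ is defined by
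\[
\Hom(Q,P\otimes X)=\Hom(P^*\otimes Q,X)\qquad(Q\in\Kar(\Par)).
\]
The functor $P\otimes-$ is exact and commutes with direct sums. We extend the notation to infinite direct sums of such $P$, for example, to the symmetric algebra $S(U)$.

Let $\Delta_j$ be the quotient of $U^{\otimes j}$ by the images of all morphisms from $U^{\otimes i}$ for $i<j$. For a partition $\lambda$ of $j$ with Specht module $S(\lambda)$, put
\[
\Delta(\lambda):=\Delta_j\otimes_{S_j}S(\lambda),\qquad\nabla(\lambda):=\Delta(\lambda)^\vee.
\]
The following facts are in \cite[\S\S3.2--3.3, \S4.6, \S5.2]{BV}.
\begin{itemize}
\item $\Hom(U^{\otimes k},\Delta(\lambda))$ is free of finite rank, commutes with base change, and vanishes for $k<|\lambda|$.
\item There is a canonical map $\Delta(\lambda)\to\nabla(\lambda)$. Over a field, its image $L(\lambda)$ is irreducible, and $\Hom(\Delta(\mu),\nabla(\lambda))=0$ for $\mu\ne\lambda$.
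\item Over a field in which $t\notin\N$, the canonical maps are isomorphisms and every module is semisimple.
\item The signed sum of Jucys-Murphy elements $\sum_i(x_i^L-x_i^R)$ defines a natural endomorphism $\Omega_X$ of each module $X$. It interpolates $\sum_{i<j}((i\,j)-1)$, and it acts on $\Delta(\lambda)$ as the scalar $\omega_\lambda$ from \eqref{omega}.
\end{itemize}

\subsection{Permutation objects and characters}\label{perm}
For $n\in\N$, let $\psi_n$ be the functor to $S_n$-modules which specializes $t$ to $n$ and sends $U$ to the permutation representation with basis $u_1,\dots,u_n$. Let $U^{[j]}$ be the summand of $U^{\otimes j}$ which corresponds to tuples of distinct indices. Then $U^{\otimes j}$ is the direct sum of $U^{[j]}$ and copies of $U^{[i]}$ for $i<j$.

Take a set of {\em labels}, one of which is called {\em blank}. Let $\alpha$ be a finitely supported function from the non-blank labels to $\N$, with sum $|\alpha|$. The {\em permutation object} $U_\alpha$ is the object of coinvariants of $U^{[|\alpha|]}$ under the Young subgroup $S_\alpha$. The module $\psi_n(U_\alpha)$ has a basis consisting of the labellings of $\{1,\dots,n\}$ that use the non-blank labels with multiplicities $\alpha$. Tensor products of permutation objects, and the symmetric powers $S^d(U)$, are finite direct sums of permutation objects.

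The space $\Hom(U_\alpha,U_\beta)$ has a basis indexed by the $S_n$-orbits on pairs of labellings for $n\gg0$, and $\psi_n$ takes each basis vector to the indicator matrix of its orbit; see \cite{Del}. This gives the following principle, which we refer to as {\em interpolation}; cf. \cite[\S4.1]{BV}.

\vspace{1mm}
{\em Suppose that equivariant maps $\psi_n(U_\alpha)\to\psi_n(U_\beta)$ are given for $n\gg0$, and that the matrix entry on each orbit is a polynomial in $\kappa$ and $n$. Then they come from a unique morphism over $\C[\kappa,t]$. An identity between such morphisms holds as soon as it holds after applying $\psi_n$ for all $n\gg0$.}
\vspace{1mm}

Write $\lambda[n]:=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. For a finite sum $P$ of permutation objects, it is standard \cite{Del,CO} that
\begin{equation}\label{stable}
\rk\Hom(P,\Delta(\lambda))=\dim\Hom_{S_n}(\psi_n(P),S(\lambda[n]))\qquad(n\gg0).
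\end{equation}

Now take the labels to be $0,1,2,\dots$ with $0$ blank. For a module $X$, put
\[
X(\alpha):=\Hom(U_\alpha,X),\qquad \ch X:=\sum_\alpha\dim X(\alpha)\,{\bf x}^\alpha.
\]
Here and below, $\dim$ means rank for free modules and length for torsion modules, and these numbers are assumed to be finite. The character is a symmetric power series in variables ${\bf x}_1,{\bf x}_2,\dots$. From \eqref{stable}, Young's rule and Pieri's rule, we get
\begin{equation}\label{chdelta}
\ch\Delta(\lambda)=s_\lambda({\bf x})\prod_{i\ge1}(1-{\bf x}_i)^{-1}.
\end{equation}
Over $\C$, the character $\ch L(\lambda)$ is $s_\lambda$ plus terms of higher degree. So $\ch X$ determines all composition multiplicities of $X$.

\subsection{Schur-Weyl duality}
Let $\g:=\gl_{N+1}$ with matrix units $E_{ab}$ for $0\le a,b\le N$. We only consider $\g$-modules whose weights have the form $\alpha[t]:=(t-|\alpha|,\alpha_1,\dots,\alpha_N)$, where $\alpha\in\Z^N$ and $|\alpha|:=\sum_i\alpha_i$. We call $|\alpha|$ the {\em depth} of this weight, and record it in characters by ${\bf x}^\alpha$.

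Let $\mathfrak p$ be the parabolic subalgebra with Levi factor $\gl_1\oplus\gl_N$ and nilradical spanned by $E_{01},\dots,E_{0N}$. For dominant $\mu\in\Z^N$, let $V(\mu)$ be the parabolic Verma module of highest weight $\mu[t]$, and let $V(\mu)^\vee$ be its contragredient dual. If $\mu$ is a partition, then $\ch V(\mu)$ is obtained from $\ch\Delta(\mu)$ by setting ${\bf x}_i=0$ for $i>N$.

Let $V$ be the right $\g$-module of row vectors. The standard basis of $V^{\otimes n}$ consists of labellings of $n$ points by the {\em colors} $0,\dots,N$, with $0$ blank. By interpolation, $\g$ acts on the right of
\[
\VV:=\bigoplus_{\alpha\in\N^N}U_\alpha,
\]
the summand $U_\alpha$ having weight $\alpha[t]$. This gives adjoint functors
\[
F:=\VV\otimes_\g-,\qquad G:=\bigoplus_{\alpha\in\N^N}\Hom(U_\alpha,-).
\]
The functor $G$ is exact, and on characters it sets ${\bf x}_i=0$ for $i>N$. It commutes with duality, since the matrices of $E_{ab}$ and $E_{ba}$ on $V^{\otimes n}$ are transposes.

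\begin{lemma}[cf. \cite{EA2}]\label{SW}
Let $R$ be $\C$ or $\OO$, and let $\mu\in\Z^N$ be dominant. If $\mu$ is not a partition then $FV(\mu)=0$. If it is a partition then
\[
FV(\mu)\cong\Delta(\mu),\qquad G\Delta(\mu)\cong V(\mu),\qquad G\nabla(\mu)\cong V(\mu)^\vee,
\]
the second isomorphism being given by the unit of adjunction.
\end{lemma}

\begin{proof}
The depth $j$ part of $\VV$ is $U^{[j]}\otimes_{S_j}(\C^N)^{\otimes j}$. The nilradical of $\mathfrak p$ acts through the maps $U^{[j-1]}\to U^{[j]}$ which insert a new point in all possible ways. Any morphism $U^{[i]}\to U^{[j]}$ is a linear combination of morphisms which first forget some points and then insert some, because these are unitriangularly related to the orbit basis. If $i<j$, at least one point must be inserted. So the coinvariants of the nilradical in depth $j$ are $\Delta_j\otimes_{S_j}(\C^N)^{\otimes j}$. The assertions about $F$ now follow from ordinary Schur-Weyl duality.

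Let $\mu$ be a partition. By Nakayama's lemma and \eqref{chdelta}, to see that the unit $V(\mu)\to G\Delta(\mu)$ is an isomorphism it suffices to show that its dual $G\nabla(\mu)\to V(\mu)^\vee$ is injective over $\C$. The unit is non-zero. Hence it is bijective in the minimal depth $|\mu|$, where both sides are irreducible $\gl_N$-modules. If the dual map had a kernel, this would contain a highest weight vector of depth greater than $|\mu|$. That would give a non-zero map $V(\nu)\to G\nabla(\mu)$, hence $FV(\nu)\to\nabla(\mu)$, with $\nu\ne\mu$. This is impossible by the previous paragraph.
\end{proof}

\section{The Cherednik algebra and its sum formula}\label{sec3}

Next we define Cherednik modules and compute the determinant of the map from a Verma module to its dual.

\subsection{Cherednik modules}
The rational Cherednik algebra of $S_n$ is generated by $S_n$ and two families of commuting elements $x_1,\dots,x_n$ and $y_1,\dots,y_n$, which are permuted by $S_n$ and satisfy
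\begin{equation}\label{RCA}
[y_i,x_j]=(i\,j)\quad(i\ne j),\qquad[y_i,x_i]=\kappa-\sum_{j\neq i}(i\,j).
\end{equation}
Dividing each $y_i$ by $\kappa$ gives the usual presentation with parameter $c$.

\begin{definition}[\cite{Et}]
An {\em $H$-module} is a graded $\Par$-module $X=\bigoplus_{d\ge0}X_d$ with maps $x,y:U\otimes X\to X$ of degrees $1$ and $-1$, such that $x(1\otimes x)$ and $y(1\otimes y)$ are invariant under the crossing $\tau$ of $U\otimes U$, and
\[
y(1\otimes x)-x(1\otimes y)(\tau\otimes1)=(\operatorname{ev}\otimes1)\big(1\otimes(\kappa+\Omega_{U\otimes X}-1\otimes\Omega_X)\big).
\]
Here, $\operatorname{ev}$ is the cap. We put $\ch X:=\sum_dq^d\ch X_d$, and write $X\langle r\rangle$ for $X$ with its degrees raised by $r$.
\end{definition}

For an $S_n$-module, evaluating the displayed relation on $u_i\otimes u_j\otimes v$ gives \eqref{RCA}. For $t\notin\N$, a $\Par$-module is the same as an ind-object of $\REP(S_t)$, which is the setting of \cite{Et,EA1}. If one uses the reflection representation in place of $U$, all characters get multiplied by $1-q$.

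\subsection{Verma modules}
For an $S_n$-module $X$, the induced module for \eqref{RCA} is $\C[x_1,\dots,x_n]\otimes X$, with $y_i$ acting as the Dunkl operator
\[
f\otimes v\mapsto\kappa\,\partial_if\otimes v-\sum_{j\ne i}\frac{f-(i\,j)f}{x_i-x_j}\otimes(i\,j)v.
\]
There is also a coinduced module on the same space, in which $y_i$ acts as $\partial_i$ and $x_i$ acts as a transposed Dunkl operator. For $X=U^{\otimes k}$, both structures interpolate, naturally in $X$. Taking presentations, we obtain $H$-modules $M(X)$ and $M^\vee(X)$ for every $\Par$-module $X$, each with underlying module $S(U)\otimes X$.

The action of $y$ on $M(X)$ is determined by the defining relations. So any map from $X$ to an $H$-module, whose image is homogeneous and killed by $y$, extends to $M(X)$. Dually, for any $H$-module $X$ there is a natural map $\eta:X\to M^\vee(X_0)$. In degree $d$ it is $1/d!$ times the mate of the $d$-fold iterate of $y$, so that for an $S_n$-module it is
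\begin{equation}\label{eta}
\eta(v)=\frac1{d!}\sum_{i_1,\dots,i_d}u_{i_1}\cdots u_{i_d}\otimes y_{i_1}\cdots y_{i_d}v.
\end{equation}
Let $h$ be the operator which interpolates $\sum_ix_iy_i$. The following hold for symmetric groups, hence in general.
\begin{itemize}
\item The map $\eta:M(X)\to M^\vee(X)$ is a homomorphism of $H$-modules. As an endomorphism of $S^d(U)\otimes X$, it is $\kappa^d$ plus terms of lower degree in $\kappa$.
\item The operator $h-\Omega$ acts on $M(X)_d$ as $\kappa d-1\otimes\Omega_X$.
\end{itemize}

Put $M(\lambda):=M(\Delta(\lambda))$ and $M^\vee(\lambda):=M^\vee(\nabla(\lambda))$. The {\em canonical map} is the composition
\begin{equation}\label{canonical}
M(\lambda)\xrightarrow{\ \eta\ }M^\vee(\Delta(\lambda))\longrightarrow M^\vee(\lambda).
\end{equation}
Over $\C$, we denote its image by $L_c(\lambda)$. This is generated by its degree zero part $L(\lambda)$, and every non-zero submodule of $M^\vee(\lambda)$ meets degree zero. So $L_c(\lambda)$ is the irreducible quotient of $M(\lambda)$.

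The character $\ch M(\mu)$ is independent of the parameters, and
\begin{equation}\label{vanish}
M(\mu)_d(\alpha)=0\quad\text{unless}\quad|\mu|\le|\alpha|+d.
\end{equation}
By this and \eqref{chdelta}, any character has a unique expansion as a possibly infinite combination of the $q^r\ch M(\mu)$. The coefficient of $q^r\ch M(\mu)$ is determined by the coefficients of $q^d{\bf x}^\alpha$ with $d\le r$ and $|\alpha|+d\le|\mu|+r$. Up to permuting variables, there are finitely many of these.

\subsection{The sum formula}
Let $p_a$ be the $a$th power sum, and $p_a^\perp=a\,\partial/\partial p_a$ be its adjoint for the Hall inner product. For $r\ge1$, define
\begin{equation}\label{ndef}
n^{(r)}_{\lambda,\mu}:=\sum_{a\mid r}\big\langle p_ap_a^\perp s_{\lambda[n]},s_{\mu[n]}\big\rangle\qquad(n\gg0).
\end{equation}
By the Murnaghan-Nakayama rule, this does not depend on $n$, and for given $\lambda$ and $r$ it vanishes for all but finitely many $\mu$.

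\begin{lemma}\label{det}
Over $\C[\kappa,t]$, the determinant of the endomorphism $\eta$ of $M(\lambda)_d(\alpha)$ is
\[
\prod_{r\ge1}\prod_\mu\Big(\kappa-\frac{\omega_\lambda-\omega_\mu}{r}\Big)^{n^{(r)}_{\lambda,\mu}\dim M(\mu)_{d-r}(\alpha)}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this over $\C[\kappa]$ for each $t\in\C\setminus\Z$. The determinant is monic of degree $d\dim M(\lambda)_d(\alpha)$. For $w\in S_n$, the graded trace of $w$ on the polynomial ring is $\exp\sum_{r\ge1}q^r\operatorname{fix}(w^r)/r$, where $\operatorname{fix}$ counts fixed points. Also, multiplication by the class function $w\mapsto\operatorname{fix}(w^r)$ corresponds to the operator $\sum_{a\mid r}p_ap_a^\perp$ on symmetric functions. Using \eqref{stable}, the generating function for the degrees of the determinants is therefore
\begin{equation}\label{degrees}
q\frac{d}{dq}\ch M(\lambda)=\sum_{r\ge1}\sum_\mu n^{(r)}_{\lambda,\mu}\,q^r\ch M(\mu).
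\end{equation}

Now take $z\in\C$. Let $X$ be an $H$-module over $\C$ with $\kappa=z$, such that each $X_d(\alpha)$ is finite-dimensional and $h-\Omega$ acts on $X_d$ as $zd-\omega_\lambda$. We claim that $\ch X$ only involves those $q^r\ch M(\mu)$ with $zr=\omega_\lambda-\omega_\mu$. Let $r$ be minimal with $X_r\ne0$. As $h$ kills $X_r$, this is a direct sum of modules $\Delta(\mu)$ with $zr=\omega_\lambda-\omega_\mu$. The kernel and cokernel of $M(X_r)\langle r\rangle\to X$ satisfy the same hypotheses as $X$ and vanish in degrees $\le r$. Repeating the argument proves the claim.

Let $T_z$ be the cokernel of $\eta:M(\lambda)\to M^\vee(\Delta(\lambda))$ localized at $\kappa=z$. Its character is the generating function for the orders of vanishing of the determinants at $z$. The claim applies to the sections of its $(\kappa-z)$-adic filtration. Moreover, $\sum_z\ch T_z$ equals \eqref{degrees}. Each pair $(\mu,r)$ with $r\geq1$ satisfies $zr=\omega_\lambda-\omega_\mu$ for exactly one $z$. So $\ch T_z$ is the sum of the terms of \eqref{degrees} which satisfy this equation, and the formula follows.
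\end{proof}

Over $\OO$, both maps in \eqref{canonical} are injective with torsion cokernel. Let
\[
T(\lambda):=M^\vee(\lambda)_\OO/M(\lambda)_\OO.
\]
Define integers $m^{(0)}_{\lambda,\mu}$ by $\ch\big(\nabla(\lambda)_\OO/\Delta(\lambda)_\OO\big)=\sum_\mu m^{(0)}_{\lambda,\mu}\ch\Delta(\mu)$. For $r\ge1$, let $m^{(r)}_{\lambda,\mu}$ be $n^{(r)}_{\lambda,\mu}$ if $\kappa r=\omega_\lambda-\omega_\mu$ at the point $(\kappa_0,t_0)$, and zero otherwise.

\begin{corollary}\label{sum1}
$\ch T(\lambda)=\sum_{r\ge0}\sum_\mu m^{(r)}_{\lambda,\mu}\,q^r\ch M(\mu)$.
\end{corollary}

\begin{proof}
Each linear factor in Lemma~\ref{det} has rational coefficients. By \eqref{curve}, it has valuation one in $\OO$ if it vanishes at $(\kappa_0,t_0)$, and it is a unit otherwise. So the first map in \eqref{canonical} contributes the terms with $r\ge1$. The second map has cokernel $S(U)\otimes(\nabla(\lambda)_\OO/\Delta(\lambda)_\OO)$. Since each $S^d(U)\otimes U_\alpha$ is a finite sum of permutation objects, this contributes the terms with $r=0$.
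\end{proof}

\section{Cherednik modules via the affine Lie algebra}\label{sec4}

In this section, we obtain the same sum formula for the affine Lie algebra. After that, we construct the functor which relates the two sides.

\subsection{Parabolic Verma modules}
Let $\widehat\g$ be the affine Lie algebra with generators $Z[m]$, for $Z\in\g$ and $m\in\Z$, and relations
\begin{gather*}
[Z[m],Z'[m']]=[Z,Z'][m+m']+m\delta_{m,-m'}\langle Z,Z'\rangle,\\
\langle Z,Z'\rangle:=-(\kappa+N+1)\tr(ZZ')+\tr Z\tr Z'.
\end{gather*}
It is the product of $\widehat{\mathfrak{sl}}_{N+1}$ at level $-\kappa-(N+1)$ with a Heisenberg algebra, which is non-degenerate when $\kappa\ne0$. Our $\widehat\g$-modules are non-negatively graded, with $Z[m]$ of degree $-m$, and $q$ records the degree in characters. Let $\g_{>0}$ and $\g_{\le0}$ be the subalgebras spanned by the $Z[m]$ with $m>0$ and with $m\le0$.

A $\g$-module $X$ has an induced module $\Ind X=\mathcal U(\g_{\le0})\otimes_{\mathcal U(\g)}X$ and a graded coinduced module $\Coind X\cong\Hom(\mathcal U(\g_{>0}),X)$, where $\mathcal U$ denotes the enveloping algebra. Both have $X$ in degree zero. For dominant $\mu\in\Z^N$, we have the canonical map
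\begin{equation}\label{canonical2}
\hD(\mu):=\Ind V(\mu)\longrightarrow\Coind V(\mu)\longrightarrow\Coind V(\mu)^\vee=:\hN(\mu).
\end{equation}
Over $\C$, its image is the irreducible module $\hL(\mu)$.

Extend \eqref{omega} to all dominant $\mu\in\Z^N$ by
\begin{equation}\label{omega2}
2\omega_\mu:=(t-|\mu|)^2-t^2+\sum_{i=1}^N\mu_i(\mu_i-2i).
\end{equation}
Then $\frac12\sum_{a,b}E_{ab}E_{ba}$ acts on $V(\mu)$ as $\omega_\mu+\frac12t(t+N)$. By the Sugawara construction, the operator
\begin{equation}\label{sugawara}
\frac12\sum_{a,b}E_{ab}E_{ba}-\frac12t(t+N)+\sum_{m\ge1}\sum_{a,b}E_{ab}[-m]E_{ba}[m]
\end{equation}
acts on $\hD(\lambda)_d$ as $\omega_\lambda-\kappa d$. In particular, a composition factor $\hL(\mu)\langle r\rangle$ of $\hD(\lambda)$ satisfies $\kappa r=\omega_\lambda-\omega_\mu$.

\begin{lemma}\label{sum2}
Let $\lambda\in\Z^N$ be a partition. Over $\OO$, the map \eqref{canonical2} for $\lambda$ is injective with torsion cokernel $\hT(\lambda)$. If $\mu\in\Z^N$ is a partition and $N\ge\ell(\lambda)+r$, then the coefficient of $q^r\ch\hD(\mu)$ in $\ch\hT(\lambda)$ is $m^{(r)}_{\lambda,\mu}$.
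\end{lemma}

\begin{proof}
By Lemma~\ref{SW} and the exactness of $G$, the second map in \eqref{canonical2} is injective with cokernel $\Coind G(\nabla(\lambda)_\OO/\Delta(\lambda)_\OO)$. This has character $\sum_{\ell(\mu)\le N}m^{(0)}_{\lambda,\mu}\ch\hD(\mu)$.

Consider the first map over $\C[\kappa,t]$, and write it in PBW bases. Its entry between monomials of lengths $l$ and $l'$ has degree at most $\min(l,l')$ in $\kappa$. If $l=l'$, the coefficient of $\kappa^l$ is a non-zero constant when the monomials are dual for the trace form, and is zero otherwise. So the determinant on each graded weight space has constant leading coefficient in $\kappa$, and its degree is the sum of the lengths of the monomials in a basis. Let $\theta_a:=\sum_{i,j=0}^Ne^{a(\eps_i-\eps_j)}$. The generating function for these degrees is
\[
\ch\hD(\lambda)\sum_{m,a\ge1}q^{ma}\theta_a=:\sum_{r\ge1}\sum_\mu\widehat n^{(r)}_{\lambda,\mu}\,q^r\ch\hD(\mu).
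\]
For $t\notin\Z$, the $\g$-modules in question are direct sums of irreducible modules $V(\mu)$. So the last two paragraphs of the proof of Lemma~\ref{det} apply, with the negative of \eqref{sugawara} in place of $h-\Omega$. Up to a non-zero constant, they give the same determinant formula, with $\widehat n$ and $\hD$ in place of $n$ and $M$. As in Corollary~\ref{sum1}, the first map is then injective over $\OO$, and its cokernel has character $\sum\widehat n^{(r)}_{\lambda,\mu}q^r\ch\hD(\mu)$, summed over $r\geq1$ and $\mu$ such that $\kappa r=\omega_\lambda-\omega_\mu$ at $(\kappa_0,t_0)$. Since $\kappa_0\ne0$, these terms have $\mu\ne\lambda$.

It remains to show that $\widehat n^{(r)}_{\lambda,\mu}=n^{(r)}_{\lambda,\mu}$ for partitions $\mu\ne\lambda$. Let $\rho:=(0,-1,\dots,-N)$. By Brauer's formula, the coefficient of $\ch V(\mu)$ in $\theta_a\ch V(\lambda)$ is the signed count of triples $(i,j,w)$ with $w\in S_N$ and
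\[
w(\lambda[t]+\rho+a\eps_i-a\eps_j)=\mu[t]+\rho.
\]
This does not depend on $t$. For $t=n\gg0$ we may allow any $w\in S_{N+1}$, since a solution must fix the coordinate $0$. So the count is also the coefficient of $s_{\mu[n]}$ in $\theta_as_{\lambda[n]}$, as characters of $GL_{N+1}$. That is the inner product of the characters $p_as_{\lambda[n]}$ and $p_as_{\mu[n]}$. For $N\ge\ell(\lambda)+a$, it agrees with the Hall inner product $\langle p_a^\perp p_as_{\lambda[n]},s_{\mu[n]}\rangle$. Finally, $p_a^\perp p_a=p_ap_a^\perp+a$. Summing over $a\mid r$ gives \eqref{ndef}.
\end{proof}

\subsection{The coinvariants functor}
The space $V[z]^{\otimes n}=\C[z_1,\dots,z_n]\otimes V^{\otimes n}$ is a right $\g_{\le0}$-module, with $wZ[-p]:=\sum_jz_j^p\,wZ^{(j)}$ for $p\geq0$. The superscript indicates the tensor factor on which $Z$ acts. This commutes with the diagonal action of $S_n$. We write $P_{ij}$ for the transposition acting on $V^{\otimes n}$ alone. For a $\widehat\g$-module $X$, define operators on $V[z]^{\otimes n}\otimes X$ by $x_i:=z_i$ and $y_i:=D_i\otimes1-J_i$, where
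\begin{align}
D_i&:=\kappa\,\partial_i-\sum_{j\ne i}\frac1{z_i-z_j}\big(P_{ij}-(i\,j)\big),\label{D}\\
J_i(w\otimes v)&:=\sum_{m\ge0}\sum_{a,b}z_i^m\,wE_{ab}^{(i)}\otimes E_{ba}[m+1]v.\label{J}
\end{align}
The next lemma is known. We include the calculation to fix signs, and because we will need to interpolate it.

\begin{lemma}[\cite{AST,Su2,VV}]\label{AST}
These operators define an action of the algebra \eqref{RCA}, which descends to $V[z]^{\otimes n}\otimes_{\g_{\le0}}X$.
\end{lemma}

\begin{proof}
The relations \eqref{RCA} are immediate from \eqref{D}. To see that the $y_i$ commute, invert the differences $z_i-z_j$ and write
\[
y_i=K_i+\sum_{j\ne i}\frac1{z_i-z_j}(i\,j),\qquad K_i:=\kappa\,\partial_i-\sum_{j\ne i}\frac{P_{ij}}{z_i-z_j}-J_i.
\]
The relations of $\g_{>0}$ give $(z_i-z_j)[J_i,J_j]=-[P_{ij},J_i+J_j]$. With the usual flatness of the Knizhnik-Zamolodchikov connection, this shows that the $K_i$ commute. They satisfy the same relations with the $z_j$ and with $S_n$ as do the $\kappa\,\partial_i$. So the $y_i$ commute because Dunkl operators do.

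For $p\geq0$, we have
\begin{multline}\label{descent}
D_i(wZ[-p])-(D_iw)Z[-p]\\
=-\sum_{a,b}\Big(p\langle E_{ba},Z\rangle z_i^{p-1}wE_{ab}^{(i)}+\sum_{m=0}^{p-1}\big(z_i^mwE^{(i)}_{ab}\big)[E_{ba},Z][m+1-p]\Big).
\end{multline}
Indeed, using $\sum_{a,b}E_{ab}[E_{ba},Z]=(N+1)Z-\tr Z$, both sides are equal to
\[
\kappa p\,z_i^{p-1}wZ^{(i)}-\sum_{j\ne i}\frac{z_i^p-z_j^p}{z_i-z_j}P_{ij}\big(wZ^{(i)}-wZ^{(j)}\big).
\]
Now let $\sigma:=wZ[-p]\otimes v-w\otimes Z[-p]v$, and compute in $V[z]^{\otimes n}\otimes_{\g_{\le0}}X$. There, $(D_i\otimes1)\sigma$ is the left side of \eqref{descent} tensored with $v$, while
\[
J_i\sigma=\sum_{m\geq0}\sum_{a,b}\Big(z_i^{m+p}w[Z,E_{ab}]^{(i)}\otimes E_{ba}[m+1]v-z_i^mwE_{ab}^{(i)}\otimes\big[E_{ba}[m+1],Z[-p]\big]v\Big).
\]
By invariance of $\sum_{a,b}E_{ab}\otimes E_{ba}$, the first terms cancel with the second terms that have $m\ge p$. What is left is the right side of \eqref{descent} tensored with $v$. Hence $y_i\sigma=0$ in the quotient.
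\end{proof}

Let $\WW:=S(U)\otimes\VV$. This is a direct sum of permutation objects, the labels being pairs (color, exponent) with $(0,0)$ blank, and $\psi_n(\WW)=V[z]^{\otimes n}$. The operators $Z[-p]$, and the maps taking $u_i\otimes w$ to $D_iw$ and to $z_i^mwE_{ab}^{(i)}$, have matrix entries which are polynomial in $\kappa$ and $n$. So they interpolate to a right action of $\g_{\le0}$ on $\WW$ and to morphisms $U\otimes\WW\to\WW$. Using these, the formulae above define maps $x,y:U\otimes\WW\otimes X\to\WW\otimes X$.

After expanding in a PBW basis of $\mathcal U(\g_{>0})$, the relations of an $H$-module become identities between morphisms $U\otimes U\otimes\WW\to\WW$. They hold for $t=n\gg0$, since the first paragraph of the last proof is valid for any non-negatively graded $\g_{>0}$-module. The second paragraph only uses \eqref{descent} and the commutator of $Z[-p]$ with $z_i^mE_{ab}^{(i)}$, which are identities between morphisms $U\otimes\WW\to\WW$. By interpolation, we conclude that
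\[
\Co(X):=\WW\otimes_{\g_{\le0}}X
\]
is an $H$-module for all values of the parameters. The functor $\Co$ is $R$-linear and right exact, and it commutes with direct limits, degree shifts and base change.

\begin{lemma}\label{vermas}
Let $R$ be $\C$ or $\OO$. Then $\Co(\hD(\mu))\cong M(\mu)$ if $\mu$ is a partition, and $\Co(\hD(\mu))=0$ otherwise.
\end{lemma}

\begin{proof}
We have $\Co(\hD(\mu))=\WW\otimes_\g V(\mu)=S(U)\otimes FV(\mu)$. Here $x$ acts by multiplication and $y$ kills degree zero, so this is $M(FV(\mu))$. Now apply Lemma~\ref{SW}.
\end{proof}

\section{Characters of irreducible modules}\label{sec5}

We now prove the main theorem and make it explicit. One ingredient, Theorem~\ref{key}, is proved at the end of the section.

\subsection{Dual Verma modules}
Let $\lambda\in\Z^N$ be a partition and work over $\OO$. By Lemma~\ref{SW}, the degree zero part of $\Co(\hN(\lambda))$ is $FG\nabla(\lambda)$. Composing $\eta$ with the counit of adjunction gives a map
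\begin{equation}\label{beta}
\zeta:\Co(\hN(\lambda))\longrightarrow M^\vee(\lambda).
\end{equation}
We normalize $V(\lambda)\to V(\lambda)^\vee$ to be the image under $G$ of $\Delta(\lambda)\to\nabla(\lambda)$. Then, by naturality of $\eta$, the composition of $\zeta$ with $M(\lambda)=\Co(\hD(\lambda))\to\Co(\hN(\lambda))$ is the canonical map \eqref{canonical}.

\begin{theorem}\label{key}
If $N\ge|\alpha|+2d$, then $\zeta$ maps $\Co(\hN(\lambda))_d(\alpha)$ onto $M^\vee(\lambda)_d(\alpha)$.
\end{theorem}

\begin{proof}
This is postponed to \S\ref{postponed}.
\end{proof}

\subsection{The character formula}
Work over $\C$. In view of \eqref{sugawara}, there are integers $b^N_{\lambda,\mu}$ such that
\[
\ch\hL(\lambda)=\sum_\mu b^N_{\lambda,\mu}\,q^{c(\omega_\lambda-\omega_\mu)}\ch\hD(\mu).
\]
The sum is over dominant $\mu\in\Z^N$, and $b^N_{\lambda,\mu}=0$ unless the exponent lies in $\N$.

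\begin{theorem}\label{MAIN}
For partitions $\lambda$ and $\mu$, the integer $b^N_{\lambda,\mu}$ takes a constant value $b_{\lambda,\mu}$ for $N\gg0$, and
\begin{equation}\label{formula}
\ch L_c(\lambda)=\sum_\mu b_{\lambda,\mu}\,q^{c(\omega_\lambda-\omega_\mu)}\ch M(\mu).
\end{equation}
Also $[M(\lambda):L_c(\mu)]=[\hD(\lambda):\hL(\mu)]$ for $N\gg0$.
\end{theorem}

\begin{proof}
Fix $\lambda$, $d$ and $\alpha$. For a $\widehat\g$-module $X$ over $\OO$, let
\[
\Phi(X):=\Co(X)_d(\alpha).
\]
This is a right exact $\OO$-linear functor. If $X$ is torsion, let $\chi(X)$ be the integer obtained from the expansion of $\ch X$ on replacing $q^r\ch\hD(\mu)$ by $\dim M(\mu)_{d-r}(\alpha)$ when $\mu$ is a partition, and by zero otherwise. This is additive on short exact sequences. We will show for $N\gg0$ that
\begin{equation}\label{goal}
\dim L_c(\lambda)_d(\alpha)=\chi(\hL(\lambda)).
\end{equation}

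\vspace{1mm}
\noindent{\em Step one: the choice of $N$.}
Call a pair $(\mu,r)\in\Z^N\times\N$ {\em visible} if $r\le d$ and $|\mu|+r\le|\alpha|+d$. We use the same word for the weight space of weight $\mu[t]$ in degree $r$. Let $\mu^-\in\N$ be minus the sum of the negative entries of $\mu$. Let $\Sigma$ be the set of pairs $(\mu,r)$ with $\mu$ dominant, $\mu^-\le r$ and $\kappa r=\omega_\lambda-\omega_\mu$ at $(\kappa_0,t_0)$. It contains $(\lambda,0)$.

Suppose that $(\mu,r)\in\Sigma$, and that $\hL(\nu)\langle s\rangle$ is a composition factor of the radical of $\hD(\mu)\langle r\rangle$. This Verma module is spanned by applying the $E_{b0}$ with $b>0$, and the $Z[m]$ with $m<0$, to an irreducible $\gl_N$-module of highest weight $\mu$. Hence
\begin{equation}\label{order}
s\ge r,\qquad|\nu|+s\ge|\mu|+r,\qquad\nu^-\le\mu^-+s-r,
\end{equation}
and one of the first two inequalities is strict. So $(\nu,s)\in\Sigma$ and $|\nu|+2s>|\mu|+2r$. Also, if $(\nu,s)$ is visible then so is $(\mu,r)$.

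If $(\mu,r)\in\Sigma$ is visible, then $\mu^-\le d$ and the positive entries of $\mu$ sum to at most $|\alpha|+d$. So there are finitely many such pairs. For them, \eqref{omega2} shows that $\omega_\mu-N\mu^-$ is bounded independently of $N$, and so is $\omega_\mu=\omega_\lambda-\kappa r$. Therefore, for all sufficiently large $N$, {\em every visible $(\mu,r)\in\Sigma$ has $\mu$ a partition}. Fix such an $N$, with $N\ge|\alpha|+2d$ and $N\geq\ell(\lambda)$.

\vspace{1mm}
\noindent{\em Step two: an inequality.}
Let $(\mu,r)\in\Sigma$ be visible, and let $X$ be a subquotient of $\hT(\mu)\langle r\rangle$. Suppose first that $X$ has no visible weights. Then $\chi(X)=0$ by \eqref{vanish}. Also $X$ is a directed union of submodules having finite filtrations by quotients of modules $\hD(\nu)_\C\langle s\rangle$ with $(\nu,s)$ not visible. So $\Phi(X)=0$ by Lemma~\ref{vermas} and \eqref{vanish}.

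In general, the visible weight spaces of $X$ have finite total length. So $X$ has a local composition series, that is, a finite filtration whose sections either are irreducible with visible highest weight or have no visible weights; cf. \cite[Lem.~9.6]{Kac}. By right exactness, we deduce that
\begin{equation}\label{ineq}
\len\Phi(X)\le\chi(X),
\end{equation}
provided that $\dim\Phi(Y)=\chi(Y)$ for each composition factor $Y$ of $X$ with visible highest weight.

\vspace{1mm}
\noindent{\em Step three: the induction.}
We prove for all visible $(\mu,r)\in\Sigma$ that
\begin{equation}\label{claim}
\dim\Phi\big(\hL(\mu)\langle r\rangle\big)=\chi\big(\hL(\mu)\langle r\rangle\big)=\dim L_c(\mu)_{d-r}(\alpha),
\end{equation}
by descending induction on $|\mu|+2r$. Write $\hD$, $\hN$, $\hT$ and $\hL$ for the modules $\hD(\mu)_\OO$, $\hN(\mu)_\OO$, $\hT(\mu)$ and $\hL(\mu)$, all shifted by $r$. Write $M\subseteq M^\vee$ for the lattices $(M(\mu)_\OO)_{d-r}(\alpha)\subseteq(M^\vee(\mu)_\OO)_{d-r}(\alpha)$.

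By Lemma~\ref{vermas}, $\Phi(\hD)=M$. Since $\hT$ is torsion, $\Phi(\hN)$ maps to $\KK\otimes_\OO M$, and Theorem~\ref{key} says that the image is $M^\vee$. So there is a surjection
\begin{equation}\label{onto}
\Phi(\hT)\twoheadrightarrow M^\vee/M.
\end{equation}
By Corollary~\ref{sum1} and Lemma~\ref{sum2},
\[
\len(M^\vee/M)=\sum_{\nu,s}m^{(s)}_{\mu,\nu}\dim M(\nu)_{d-r-s}(\alpha)=\chi(\hT).
\]
The hypotheses of that lemma hold since a non-zero term has $|\nu|\le|\alpha|+d\le N$ and $\ell(\mu)+s\le|\alpha|+2d\le N$.

On the other hand, $\hT/\pi\hT\cong(\hN/\pi\hN)/\hL$. So every composition factor of $\hT$ occurs in the radical of $\hD/\pi\hD$. By step one and the induction hypothesis, \eqref{ineq} holds for every subquotient of $\hT$. Hence \eqref{onto} is an isomorphism. Furthermore, if $X\subseteq\hT$ is a submodule and $I$ is the image of $\Phi(X)\to\Phi(\hT)$, then
\[
\chi(\hT)=\len I+\len\Phi(\hT/X)\le\len\Phi(X)+\len\Phi(\hT/X)\le\chi(X)+\chi(\hT/X)=\chi(\hT).
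\]
So $\Phi(X)\to\Phi(\hT)$ is injective and $\len\Phi(X)=\chi(X)$.

Apply this both to $\pi\hT$ and to the kernel $X$ of $\pi$ on $\hT$. From the exact sequence $0\to X\to\hT\to\pi\hT\to0$, we see that $\Phi(X)$ is the kernel of $\pi$ on $M^\vee/M$. Now $X=\hD'/\hD$ where $\hD':=\hN\cap\pi^{-1}\hD$. So the image of $\Phi(\hD')$ in $M^\vee$ is $M':=M^\vee\cap\pi^{-1}M$, and $\len(M'/M)=\chi(X)$. Since $\hL=\hD/\pi\hD'$, right exactness gives
\[
\Phi(\hL)=M/\pi M'=M/(M\cap\pi M^\vee)=L_c(\mu)_{d-r}(\alpha).
\]
Its dimension is $\dim(M/\pi M)-\len(M'/M)=\chi(\hD/\pi\hD)-\chi(X)=\chi(\hL)$. This proves \eqref{claim}.

\vspace{1mm}
\noindent{\em Step four: conclusion.}
If $(\lambda,0)$ is visible, then \eqref{goal} is a case of \eqref{claim}. Otherwise both of its sides are zero. Each coefficient in the expansion of $\ch L_c(\lambda)$ in Verma characters is determined by finitely many of the numbers \eqref{goal}, as noted after \eqref{vanish}. So the coefficient of $M(\mu)$ equals $b^N_{\lambda,\mu}$ for all large $N$, proving stability and \eqref{formula}.

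For the last assertion, we may assume that $r:=c(\omega_\lambda-\omega_\mu)$ lies in $\N$. Choose $d$ and $\alpha$ so that $(\mu,r)$ is visible. For large $N$, the visible part of $\Sigma$ is a fixed finite set of pairs whose first entries are partitions. By \eqref{order}, the two composition multiplicities are entries of the inverses of the unitriangular matrices $b$ and $b^N$ restricted to this set. These matrices agree for $N\gg0$.
\end{proof}

\subsection{Kazhdan-Lusztig polynomials}
For a partition $\lambda$, let
\[
\xi_\lambda:=(t-|\lambda|,\lambda_1-1,\dots,\lambda_N-N)\in\C^{N+1}.
\]
The real roots of $\widehat\g$ give affine functions $f_{i,j,m}(\xi):=\xi_i-\xi_j-m\kappa$, for $0\le i\neq j\le N$ and $m\in\Z$. Such a root is {\em positive} if $m>0$, or if $m=0$ and $i<j$. It is {\em integral} if $f_{i,j,m}(\xi_\lambda)\in\Z$, a condition which does not depend on $\lambda$. The reflections $\xi\mapsto\xi-f_{i,j,m}(\xi)(\eps_i-\eps_j)$ in the integral roots generate a Coxeter group $W$, whose simple reflections are determined by the positive integral roots. Let $P_{v,w}$ and $Q_{w,v}$ be its Kazhdan-Lusztig and inverse Kazhdan-Lusztig polynomials.

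\begin{corollary}\label{KL}
Let $\lambda,\mu$ be partitions and take $N\gg0$.
\begin{itemize}
\item[(i)] Suppose that $c\notin\Q_{<0}$. Let $\xi\in W\xi_\lambda$ be the point at which all positive integral roots are $\le0$, and let $w$ be the shortest element with $w\xi=\xi_\lambda$. Then
\[
b_{\lambda,\mu}=\sum_{v\le w,\ v\xi=\xi_\mu}(-1)^{\ell(w)-\ell(v)}P_{v,w}(1).
\]
\item[(ii)] Suppose that $c\in\Q_{<0}$. Let $\xi\in W\xi_\lambda$ be the point at which all positive integral roots are $\ge0$, and let $w$ be the longest element with $w\xi=\xi_\lambda$. Then
\[
b_{\lambda,\mu}=\sum_{v\ge w,\ v\xi=\xi_\mu}(-1)^{\ell(v)-\ell(w)}Q_{w,v}(1).
\]
\end{itemize}
\end{corollary}

\begin{proof}
The level is not critical, as $\kappa\ne0$. The main theorem of \cite{KT} then says that the right hand sides are the coefficients of the ordinary Verma module of highest weight $\mu[t]$ in $\ch\hL(\lambda)$. The Heisenberg factor of $\widehat\g$ contributes the same Fock space to every module. Since $\mu$ is dominant for $\gl_N$, this coefficient is $b^N_{\lambda,\mu}$.
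\end{proof}

\subsection{Reduction to integer rank}
In this subsection, we write $b_{\lambda,\mu}(c,t)$ to show the parameters. First let $t=n\in\N$. For a partition $\gamma$ of $n$, put
\[
\gamma^{(i)}:=(\gamma_1+1,\dots,\gamma_i+1,\gamma_{i+2},\gamma_{i+3},\dots).
\]
By \cite[\S5.4]{BV}, the composition factors of $\Delta(\gamma^{(i)})$ are $L(\gamma^{(i)})$ and $L(\gamma^{(i+1)})$, each occurring once. Hence $\ch L(\gamma^{(0)})=\sum_{i\ge0}(-1)^i\ch\Delta(\gamma^{(i)})$.

The exact functor $X\mapsto\Hom_{S_n}(\psi_n(-),X)$ takes $S(\gamma)$ to $L(\gamma^{(0)})$; cf. \cite[\S4.1]{BV}. It is compatible with $U\otimes-$ and with $\Omega$, so it takes graded modules over \eqref{RCA} to $H$-modules. It sends the ordinary Verma module of $\gamma$ to $M(L(\gamma^{(0)}))$. It sends the irreducible quotient, which is the image of $\eta$, to $L_c(\gamma^{(0)})$. Let $a_{\gamma,\delta}(c)$ be the coefficient of the Verma module of $\delta$ in the irreducible module of $\gamma$, for the ordinary Cherednik algebra of $S_n$. We conclude that
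\begin{equation}\label{integer}
b_{\gamma^{(0)},\delta^{(i)}}(c,n)=(-1)^ia_{\gamma,\delta}(c),
\end{equation}
and that $b_{\gamma^{(0)},\mu}(c,n)=0$ if $\mu$ is not of the form $\delta^{(i)}$.

\begin{remark}\label{classical}
Together, \eqref{integer} and Corollary~\ref{KL} express $a_{\gamma,\delta}(c)$ by affine Kazhdan-Lusztig polynomials for every $c\ne0$. This is the known character formula in integer rank mentioned in the introduction.
\end{remark}

\begin{corollary}\label{reduction}
Let $c=u/e$, where $u>0$ and $e\ne0$ are coprime integers.
\begin{itemize}
\item[(i)] If $ut\notin\Z$, then $b_{\lambda,\mu}(c,t)$ equals $a_{\lambda,\mu}(c)$ when $|\lambda|=|\mu|$, and is zero otherwise.
\item[(ii)] If $ut\in\Z$, write $t=s+r/c$ with $r,s\in\Z$ and $0\le r<u$. Then
\[
b_{\lambda,\mu}(c,t)=b_{\lambda,\mu}(1/e,s).
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) No integral root involves the coordinate $0$, so $W$ fixes this coordinate. Hence $b_{\lambda,\mu}=0$ unless $\lambda$ and $\mu$ have the same size $n$. In that case, delete the coordinate $0$ from $\xi_\lambda$ and $\xi_\mu$, and add $1$ to the others. This produces the vectors attached to $\lambda^{(0)}$ and $\mu^{(0)}$ in rank $n$. Now apply Corollary~\ref{KL} in both ranks, and use \eqref{integer}.

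(ii) Up to sign, the integral roots are $f_{i,j,um}$ and $f_{0,j,r+um}$ for $i,j\ge1$ and $m\in\Z$. The translation $\xi\mapsto\xi-r\kappa\eps_0$ carries them to the roots $f_{i,j,m}$ and $f_{0,j,m}$ for the parameter $\kappa=e$. It preserves positivity because $0\le r<u$. It also carries each $\xi_\lambda$ for rank $t$ to the vector $\xi_\lambda$ for rank $s$. So the formulae in Corollary~\ref{KL} agree.
\end{proof}

\begin{example}\label{example}
Take $c=3/2$ and $t=8/3$, so that $e=2$, $s=2$ and $r=1$. For $S_2$, we have $a_{(2),(2)}(1/2)=1$ and $a_{(2),(1^2)}(1/2)=-1$. Writing $M_\mu$ for $\ch M(\mu)$, Corollary~\ref{reduction} and \eqref{integer} give
\[
\ch L_c(\varnothing)=M_\varnothing-q^4M_{(1)}+q^5M_{(2)}-\sum_{j\ge0}(-1)^j\big(q^{3+j}M_{(3,1^j)}+q^{7+j}M_{(2,2,1^j)}\big).
\]
\end{example}

\subsection{Proof of Theorem~\ref{key}}\label{postponed}
The idea is to use spare colors to address individual points. We work over $\OO$ and identify $V(\lambda)^\vee$ with $G\nabla(\lambda)$.

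\begin{proof}
The object $S^d(U)\otimes U_\alpha$ is a summand of a direct sum of objects $U^{[j]}$ with $j\le|\alpha|+d\le N$. Each of these is one of the summands $U_\beta$ of $\VV$. Consequently, the space
\[
M^\vee(\lambda)_d(\alpha)\cong\Hom(S^d(U)\otimes U_\alpha,\nabla(\lambda))
\]
is spanned by the images at $\alpha$ of the maps
\begin{equation}\label{generators}
1\otimes v:S^d(U)\otimes U_\beta\to S^d(U)\otimes\nabla(\lambda),
\end{equation}
for $\beta\in\N^N$ with $|\beta|\le|\alpha|+d$ and $v\in\Hom(U_\beta,\nabla(\lambda))\subseteq V(\lambda)^\vee$. So it suffices to show that the image of each map \eqref{generators} is contained in the image of $\zeta$.

The vectors in $\hN(\lambda)$ killed by all $Z[m]$ with $m\ge2$ form a copy of $S(\g)\otimes V(\lambda)^\vee$. On this, $Z[1]$ acts as the derivation of $S(\g)$ which takes $Z'\in\g$ to $\tr(ZZ')$. The operator \eqref{D} kills polynomials of degree zero. So $y$ preserves $\VV\otimes S(\g)\otimes V(\lambda)^\vee$, and acts there by minus the term $m=0$ of \eqref{J}. Given $Z_1,\dots,Z_d\in\g$, it follows from \eqref{eta} that the restriction of $\zeta$ to $\VV\otimes Z_1\cdots Z_d\otimes v$ is $(-1)^d/d!$ times $(1\otimes v)\circ\Theta$. Here, $v$ is extended by zero to $\VV$, and $\Theta:\VV\to S^d(U)\otimes\VV$ interpolates
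\begin{equation}\label{Theta}
w\mapsto\sum_{\sigma\in S_d}\sum_{i_1,\dots,i_d}u_{i_1}\cdots u_{i_d}\otimes wZ_{\sigma(1)}^{(i_1)}\cdots Z_{\sigma(d)}^{(i_d)}.
\end{equation}

Decompose $S^d(U)\otimes U_\beta$ into permutation objects, with labels (color, exponent), and let $P$ be one of them. Its labels of positive exponent form a list $(a_1,m_1),\dots,(a_p,m_p)$ with $m_1+\dots+m_p=d$. Since $N\ge|\beta|+d$, we can choose $d$ distinct non-zero colors
\[
a_{k,l}\qquad(1\le k\le p,\ 0\le l<m_k)
\]
which do not occur in $\beta$. Put $a_{k,m_k}:=a_k$. Take $Z_1,\dots,Z_d$ to be the matrix units which change the color $a_{k,l}$ to $a_{k,l+1}$. Let $U_{\beta'}\subseteq\VV$ be the permutation object obtained from $P$ by replacing the $k$th label in the list by the color $a_{k,0}$ for each $k$, and retaining the colors of the labels of exponent zero.

Apply \eqref{Theta} to a labelling $w$ of type $\beta'$. This has exactly one point of color $a_{k,0}$, and none of color $a_{k,l}$ for $0<l<m_k$. So a term is non-zero exactly when, for each $k$, the $m_k$ matrix units of the $k$th chain all act on that point, in their natural order. All these terms are equal. They give the labelling obtained from $w$ by replacing each $a_{k,0}$ by $(a_k,m_k)$.

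Thus $\Theta$ restricts on $U_{\beta'}$ to a non-zero integer multiple of the relabelling map $U_{\beta'}\to P$. The objects $U_{\beta'}$ and $P$ are the coinvariants of the same $U^{[j]}$ under two Young subgroups, the first contained in the second, and the relabelling map is the natural projection. It is an epimorphism. Hence the image of $\zeta$ contains $(1\otimes v)(P)$. As $P$ was arbitrary, it contains the image of \eqref{generators}.
\end{proof}

\end{document}
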